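# A (1.5+ε)-Approximation for Steiner Connectivity Augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given a graph in which a set of terminals is $k$-edge-connected, together with priced candidate edges. The task is to buy a cheapest set of candidates that makes the terminals $(k+1)$-edge-connected. We give a polynomial-time $(1.5+\epsilon)$-approximation for every $k\ge1$. To our knowledge, a ratio below 2 was previously known only for $k\le2$, and the best ratio for $k=2$ was $1+\ln2+\epsilon$. Our main tool is a structural theorem: after adding suitable zero-cost edges, every solution contains a forest whose trees repair the minimum cuts independently of one another.

## 1 Introduction

Connectivity augmentation asks how to upgrade a network cheaply so that it survives one more edge failure. Often only some vertices need this protection. An instance of the *Steiner connectivity augmentation problem*, or $k$-SCAP, consists of a multigraph $H=(V,E)$, a set $R\subseteq V$ of *terminals*, and a set $L$ of *links*, which are vertex pairs with costs $c\ge0$. The smallest cut of $H$ that separates two terminals has $k\ge1$ edges. A set $F\subseteq L$ is feasible if every two terminals are joined by $k+1$ edge-disjoint paths in $H+F$. We assume that $L$ is feasible and write OPT for the least cost of a feasible set. Non-terminals may be isolated in $H$, so links can form Steiner trees outside the existing network.

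Both the primal-dual method [15] and iterative rounding [10] give a 2-approximation. When $R=V$, the cactus of minimum cuts [5] reduces the problem to $k\le2$, and better ratios are known. Byrka, Grandoni and Jabal Ameli [4] beat the factor 2 for unit costs. For arbitrary costs, Traub and Zenklusen obtained $1.5+\epsilon$, first for $k=1$ [13] and then for all $k$ [14].

With non-terminals, less is known. Ravi, Zhang and Zlatin [12] gave a $(1.5+\epsilon)$-approximation for 1-SCAP. Hathcock and Zlatin [8] gave a $(1+\ln2+\epsilon)$-approximation for 2-SCAP. They also obtained $1.5+\epsilon$ for all $k$ when every non-terminal is isolated in $H$. Their work leaves open whether the factor 2 can be beaten for $k\ge3$. The obstacle is that even a connected $H$ may have exponentially many minimum cuts separating terminals, while a cactus records only how they split $R$.

We answer this question, and also improve the ratio for $k=2$.

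**Theorem 1.** *For every fixed $\epsilon>0$, there is a deterministic polynomial-time algorithm that finds a solution to $k$-SCAP of cost at most $(1.5+\epsilon)\mathrm{OPT}$. The value of $k$ may be part of the input.*

The rest of this introduction outlines the algorithm and states the two structural theorems behind it.

### 1.1 Overview of the algorithm

The ways in which minimum cuts split $R$ can be represented by *intervals* of a circle. A *piece* is a tree made of links and zero-cost edges, with its leaves at positions on this circle. The path between two leaves must repair all minimum cuts belonging to any interval that separates those leaves. An *arc* is an ordered pair of leaves of a piece. Exact definitions are in Sections 2.2 and 4.1. We set $q=\lceil5/\epsilon\rceil+2$.

- **Step 1:** Construct the circle.
- **Step 2:** For every set of at most $2^q$ positions, find a cheapest piece with these leaves, if one exists. These pieces form the *catalog*.
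- **Step 3:** Choose an initial set of arcs that covers all intervals.
- **Step 4:** While it lowers a potential sufficiently, replace some arcs by a family of catalog pieces found by dynamic programming, and convert the new pieces into arcs.
- **Step 5:** Return the links used by the remaining arcs.

The main difficulty is to show that little is lost by working with the catalog.

**Theorem 2 (Structure Theorem).** *For fixed $q$, the catalog can be computed in polynomial time. It contains a family $\mathcal S$ of pieces that covers every interval and costs at most $(1+1/q)\mathrm{OPT}$.*

Our plan for this theorem comes from the approximation scheme of Borradaile and Zheng for three-edge connectivity in planar graphs [3], which extends work of Borradaile and Klein [2]. They show that a minimal solution breaks into trees that can be treated independently, and then replace those by trees with few leaves. The corresponding properties here are:

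- **P1:** An optimal solution, extended by zero-cost edges and then made minimal, is a forest.
- **P2:** A single tree of this forest repairs all minimum cuts that split $R$ in a given way.
- **P3:** At a small extra cost, the trees can be replaced by trees with boundedly many leaves.

Step 4 adapts known techniques. The potential, the festoons and the thin families are due to Traub and Zenklusen [13, 14], and were extended to Steiner components in [12, 8]. We prove the versions we need. Our leaves may lie between two consecutive points of the circle, and Lemmas 10 and 12 allow the local search to work despite this.

**Scope.** Theorem 1 raises a common requirement by one. It does not improve the factor 2 for general survivable network design.

### 1.2 Reduction to a forest

A set $S\subseteq V$ is *tight* if it contains some but not all terminals and exactly $k$ edges of $H$ leave it. An edge *crosses* a set if exactly one of its ends is in the set. Thus $F$ is feasible exactly when every tight set is crossed by a link of $F$.

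The *trace* of a tight set $S$ is $S\cap R$. For each trace $C$ there is a smallest tight set with that trace (Section 2.1), which we denote by $\mathrm{in}(C)$. Put $\mathrm{out}(C)=\mathrm{in}(R\setminus C)$. An ordered pair $(u,v)$ of vertices is *free for $C$* if every tight set with trace $C$ that contains $u$ also contains $v$. A *hop* is an auxiliary zero-cost edge between any two vertices.

To see why hops are needed, let $H$ be the path $s,a,b,t$ with $R=\{s,t\}$. The links $sb$ and $at$ are feasible together, but they are disjoint and neither suffices alone. The hop $ba$ joins them into the path $s,b,a,t$. The pair $(b,a)$ is free for $\{s\}$, whereas $(a,b)$ is not. So a hop may be safe in only one direction, and that direction may depend on the trace. The next theorem chooses hops that are never used unsafely.

**Theorem 3 (Connectivity Separation Theorem).** *For every feasible $F$, there is a forest $\Gamma$ on $V$, consisting of hops and links of $F$, such that the following hold for every trace $C$.*

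*(a) Some tree of $\Gamma$ meets both $\mathrm{in}(C)$ and $\mathrm{out}(C)$.*

*(b) On every path of $\Gamma$ from $\mathrm{in}(C)$ to $\mathrm{out}(C)$, each hop, taken in the direction of travel, is free for $C$.*

## 2 Minimum-cut basics

### 2.1 Traces and free pairs

Two traces $C,C'$ are *aligned* if $C\cap C'\neq\emptyset$ and $C\cup C'\neq R$. In particular, nested traces are aligned.

If two tight sets have aligned traces, then their intersection and union both separate terminals. By submodularity of the cut function, both are tight. Hence $\mathrm{in}(C)$ exists. Since complements of tight sets are tight, $V\setminus\mathrm{out}(C)$ is the largest tight set with trace $C$. Also, $(u,v)$ is free for $C$ exactly when $(v,u)$ is free for $R\setminus C$. One minimum-cut computation finds $\mathrm{in}(C)$ or tests whether a pair is free.

**Lemma 4.** *Let $C,C'$ be traces. If $C\subseteq C'$, then $\mathrm{in}(C)\subseteq\mathrm{in}(C')$. If $C$ and $C'$ are aligned, then $\mathrm{in}(C\cup C')\subseteq\mathrm{in}(C)\cup\mathrm{in}(C')$.*

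*Proof.* In the first case, $\mathrm{in}(C)\cap\mathrm{in}(C')$ is tight with trace $C$. In the second, $\mathrm{in}(C)\cup\mathrm{in}(C')$ is tight with trace $C\cup C'$. ∎

Free pairs describe minimum cuts as closed sets, in the manner of Picard and Queyranne [11]. The next lemma is in the spirit of the connectivity carcass of Dinitz and Vainshtein [6].

**Lemma 5.** *Suppose $(u,v)$ is free for $C$, with $u\notin\mathrm{out}(C)$ and $v\notin\mathrm{in}(C)$. Then $(u,v)$ is free for every trace $C'$ aligned with $C$.*

*Proof.* Suppose a tight set $S$ with trace $C'$ contains $u$ but not $v$. Then $S\setminus\mathrm{out}(C)$ is tight with trace $C\cap C'$. Its union with $\mathrm{in}(C)$ is tight with trace $C$, and contains $u$ but not $v$. This contradicts freeness for $C$. ∎

### 2.2 The circle

A *cactus* is a connected multigraph in which every edge lies on exactly one cycle. Cycles of length two are allowed.

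**Theorem 6** (Dinitz and Vainshtein [6]; see also [9]). *In polynomial time one can construct a cactus and a map $\phi$ from $R$ to its nodes such that the traces are exactly the sets $\phi^{-1}(N)$, where $N$ ranges over the node sets crossed by exactly two cactus edges.*

As in [7, 14], we unfold the cactus along an Euler tour. The *visits* of the tour to nodes form a circle, numbered $0,1,\dots,n$. A *segment* is a nonempty proper set of consecutive visits. It is *genuine* if it contains all or none of the visits to each node.

Genuine segments correspond exactly to the node sets $N$ of Theorem 6. So each genuine segment $Q$ has a trace, and we write $\mathrm{in}(Q)$, $\mathrm{out}(Q)$ and "free for $Q$" with reference to that trace. The complement $\overline Q$ is also genuine. If two genuine segments meet and their union is not the whole circle, then their intersection and union are genuine, and so their traces are aligned.

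A *position* is either a single visit or a *gap*, that is, a pair of consecutive visits. Visits and gaps alternate around the circle. A position is *inside* a segment if it is contained in it, and *outside* if it is disjoint from it. The two remaining gaps *border* the segment.

An *interval* is a segment that avoids visit $0$, so it has the form $[a,b]$ with $1\le a\le b\le n$. Every trace, or its complement in $R$, is the trace of a genuine interval. We identify the gap after visit $i$ with the number $i+\frac12$. A position $x$ is then inside $[a,b]$ when $a\le x\le b$, and outside when $x\le a-1$ or $x\ge b+1$.

## 3 Connectivity Separation

Call $A\subseteq V$ *loose* if $C=A\cap R$ is a trace and
$$\mathrm{in}(C)\subseteq A\subseteq V\setminus\mathrm{out}(C).$$
Complements of loose sets are loose. By Lemma 4, the union of two loose sets with aligned traces is loose. By complementation, so is their intersection.

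A link *blocks* a loose set $A$ if it crosses $A$. A hop $uv$ with $u\in A$ and $v\notin A$ *blocks* $A$ if $(u,v)$ is free for $A\cap R$. In that case the hypotheses of Lemma 5 hold, because $A$ is loose. An edge blocks $A$ exactly when it blocks $V\setminus A$.

**Lemma 7.** *If $F$ is feasible, every loose set is blocked by a hop or by a link of $F$.*

*Proof.* Suppose no hop blocks the loose set $A$, and let $C=A\cap R$. For $u\in A$, let $S_u$ be the smallest tight set with trace $C$ that contains $u$. It exists because $u\notin\mathrm{out}(C)$. For each $v\in S_u$, the pair $(u,v)$ is free for $C$, so $v\in A$. Hence $A=\bigcup_{u\in A}S_u$ is tight, and a link of $F$ crosses it. ∎

Let $\Gamma$ be an inclusion-minimal set of hops and links of $F$ that blocks every loose set. By minimality, each $e\in\Gamma$ is the only edge of $\Gamma$ that blocks some loose set $A_e$. We may replace $A_e$ by its complement whenever convenient. Other hops could in principle cross $A_e$ without blocking it. We show that they do not.

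**Theorem 8 (Private Cut Theorem).** *The edge $e$ is the only edge of $\Gamma$ that crosses $A_e$.*

### 3.1 The Private Cut Theorem implies the Connectivity Separation Theorem

Every edge of $\Gamma$ is a bridge, so $\Gamma$ is a forest. If (a) failed for $C$, the vertices of the trees meeting $\mathrm{in}(C)$ would form a loose set that no edge of $\Gamma$ crosses. This is impossible.

For (b), consider a path from $x\in\mathrm{in}(C)$ to $y\in\mathrm{out}(C)$ that traverses a hop $e$ from $u$ to $v$. Choose $A_e$ to contain $u$, and let $C'=A_e\cap R$. The path crosses $A_e$ only at $e$, so $x\in A_e$ and $y\notin A_e$.

If $C\cap C'=\emptyset$, Lemma 4 gives $x\in\mathrm{out}(C')$. If $C\cup C'=R$, it gives $y\in\mathrm{in}(C')$. Both contradict the looseness of $A_e$, so $C$ and $C'$ are aligned. Since $e$ blocks $A_e$, Lemma 5 shows that $(u,v)$ is free for $C$. ∎

### 3.2 Proof of the Private Cut Theorem

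We uncross two private sets, as is done for witness sets in [15]. Let $A=A_e$ and $C=A\cap R$, and suppose another edge $f\in\Gamma$ crosses $A$. Since $f$ does not block $A$, it is a hop. Write $f=uv$ with $u\notin A$ and $v\in A$. Then $(u,v)$ is not free for $R\setminus C$.

Choose $B=A_f$ to contain $u$, and let $C'=B\cap R$. Since $f$ blocks $B$, Lemma 5 shows that $C'$ is not aligned with $R\setminus C$. This means that $C'\subseteq C$ or $C\subseteq C'$. Hence $A\cap B$ and $A\cup B$ are loose, with traces $C$ and $C'$ in some order.

An edge that leaves $A\cap B$ or $A\cup B$ leaves $A$ or $B$ in the same direction. Moreover, a hop that blocks $A\cap B$ or $A\cup B$ is free in that direction for both $C$ and $C'$, by Lemma 5. So an edge of $\Gamma$ that blocks either set must be $e$ or $f$.

The edge $f$ joins $B\setminus A$ to $A\setminus B$, so it crosses neither set. Therefore $e$ blocks both. It then has one end in $A\cap B$ and the other outside $A\cup B$, so it also blocks $B$. This contradicts the choice of $B$. ∎

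## 4 Correctness of the catalog

### 4.1 Pieces and arcs

**Definition.** A *piece* is a tree with at least two leaves, together with a map $\pi$ from its nodes to $V$. Its leaves are labelled by distinct positions, and we identify each leaf with its label. Each edge is either a hop or a link joining the images of its ends. For every two leaves $x,y$ and every genuine segment $Q$ with $x$ inside and $y$ outside, we require that:

1. $\pi(x)\in\mathrm{in}(Q)$ and $\pi(y)\in\mathrm{out}(Q)$;
2. whenever the $x$-to-$y$ path traverses a hop from $u$ to $v$, the pair $(\pi(u),\pi(v))$ is free for $Q$.

The cost of a piece is the total cost of its edges. The subtree spanned by two or more of its leaves is again a piece. We also write $P$ for the set of leaves of a piece $P$.

In the situation of the definition, the image of the $x$-to-$y$ path leaves every tight set with the trace of $Q$, and it cannot do so by a hop. Hence:

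(★) *The links on the $x$-to-$y$ path cross every tight set with the trace of $Q$.*

A piece *covers* a segment if it has a leaf inside and a leaf outside. It covers the segment *cleanly* if, in addition, none of its leaves borders the segment. An *arc* $(x,y)$ is an ordered pair of distinct leaves of a piece, and $x$ is its *start*. The arc *covers* an interval if $x$ is inside and $y$ is outside.

**Lemma 9.** *For fixed $q$, the catalog can be computed in polynomial time.*

*Proof.* Fix a set of at most $2^q$ leaves. Enumerate the shape of the tree after suppressing nodes of degree two, and the images of its at most $2^{q+1}$ nodes. Discard the choices that violate condition 1.

An edge of the shape splits the leaves into sets $X$ and $Y$. Direct it from $X$ to $Y$. Condition 2 says that each hop along it must be free for every genuine segment with a leaf of $X$ inside and a leaf of $Y$ outside. The condition for the opposite direction is equivalent, by complementation. There are $O(n^2)$ segments, so we can list the permitted directed hops. A shortest path through links and permitted hops is a cheapest realization of this edge, and different edges can be realized independently. ∎

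The next lemma is used both in the Structure Theorem and in the local search. To *delete a leaf* from a piece means to pass to the subtree spanned by the other leaves, discarding the piece if only one leaf remains.

**Lemma 10.** *Suppose some arcs and pieces together cover every interval, and this fails if any leaf is deleted from any of the pieces, with the arcs kept fixed. Then every interval is covered by one of the arcs or cleanly covered by one of the pieces.*

*Proof.* Suppose a piece $P$ covers an interval $Q$, with a leaf $x$ inside, a leaf $y$ outside, and a leaf $g$ bordering $Q$. Let $g'$ be the other gap bordering $Q$. Let $\Sigma$ be the stretch of positions from $x$ through $g$ to $y$, including its ends. Then $g'\notin\Sigma$.

Some interval $Q_g$ is covered only by $P$ and becomes uncovered when $g$ is deleted. Let $W$ be whichever of $Q_g$ and $\overline{Q_g}$ has $g$ inside. No other leaf of $P$ is inside $W$. Consequently, every position that is not outside $W$ lies in $\Sigma$.

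The gap $g$ splits $W$ into the two segments $W\cap Q$ and $W\setminus Q$.

- If $W=Q_g$, let $Z=W\cap Q$. Then $Z$ is an interval.
- Otherwise let $Z=W\setminus Q$. Then $Z$ contains visit $0$, so $\overline Z$ is an interval.

Let $P'$ be an arc or piece covering this interval, with a position $x'$ inside $Z$ and a position $y'$ outside $Z$. If $P'$ is an arc, it is $(x',y')$ in the first case and $(y',x')$ in the second.

Since $P$ has no leaf inside $Z$, we have $P'\neq P$. Thus $P'$ does not cover $Q_g$, and so $y'$ is not outside $W$. It follows that $x'$ and $y'$ lie in $\Sigma$, strictly on opposite sides of $g$. In both cases $P'$ covers $Q$. If $P'$ is an arc, we are done.

Suppose $P'$ is a piece. None of its leaves is outside $W$, so $g'\notin P'$. Suppose that $g\in P'$. Define $W'$ from $P'$ and $g$ as we defined $W$ from $P$ and $g$. Every position that is not outside $W'$ lies in the stretch from $x'$ through $g$ to $y'$. But $x'$ is inside $W$, so one of $x,y$ lies strictly beyond $x'$ in $\Sigma$, and is therefore outside $W'$. Then $P$ also covers $W'$, contrary to the choice of $W'$. Hence $g\notin P'$, and $P'$ covers $Q$ cleanly. ∎

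### 4.2 Proof of the Structure Theorem

Let $\Gamma$ be the forest of Theorem 3 for an optimal solution. We transform it in three stages.

#### 4.2.1 Anchor

Let $K$ be a tree of $\Gamma$. Consider the inclusion-minimal genuine segments $D$ for which $K$ meets $\mathrm{in}(D)$. Call such a segment an *anchor* if it is disjoint from another one. For each anchor $D$, fix a vertex $z_D$ of $K$ in $\mathrm{in}(D)$.

*Two anchors that meet do not have the whole circle as their union.* Indeed, suppose $D\cup D'$ is the circle. An anchor disjoint from $D$ is then contained in $D'$, and so equals $D'$ by minimality.

*Each anchor $D$ has a position $x_D$ inside it that is inside no genuine segment properly contained in $D$.* To see this, consider the maximal genuine segments properly contained in $D$. If two of them met, their union would be $D$. Lemma 4 would then put $z_D$ in $\mathrm{in}(D')$ for one of them, $D'$, contradicting minimality. So they are disjoint. Let $x_D$ be a visit of $D$ that lies in none of them or, if there is no such visit, the gap between two consecutive ones.

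Applying the choice of $x_D$ to $Q\cap D$ gives:

(†) *If $x_D$ is inside a genuine segment $Q$, then $D\subseteq Q$ or $Q\cup D$ is the whole circle.*

In particular, distinct anchors receive distinct positions.

If $K$ has no anchors, discard it. Otherwise, for each anchor $D$, attach to $z_D$ by a hop a new leaf with label $x_D$ and image $z_D$. Keep the subtree spanned by the new leaves. We check that it is a piece.

Let $Q$ be genuine, with $x_D$ inside and $x_{D'}$ outside. Suppose $Q\cup D$ is the circle. Then $\overline Q\subseteq D$, so $D'$ meets $D$. Applying (†) to $D'$ and $\overline Q$, either $D'\subseteq D$ or $D\cup D'$ is the circle. Both are impossible. Hence $D\subseteq Q$, and $z_D\in\mathrm{in}(Q)$ by Lemma 4. Symmetrically, $z_{D'}\in\mathrm{out}(Q)$. This proves condition 1. Condition 2 follows from Theorem 3(b), since a hop whose ends have the same image is always free.

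These pieces cost at most OPT in total. For a genuine segment $Q$, Theorem 3(a) gives a tree that meets both $\mathrm{in}(Q)$ and $\mathrm{in}(\overline Q)$. It has an anchor contained in $Q$ and another contained in $\overline Q$, so its piece covers $Q$.

Finally, for every two visits to the same cactus node, add a piece consisting of one hop with these two leaves and arbitrary images. No genuine segment separates its leaves, so conditions 1 and 2 are vacuous. These pieces cost nothing and cover all remaining segments.

#### 4.2.2 Prune

Delete leaves as long as every interval stays covered. By Lemma 10, applied with no arcs, every interval is now cleanly covered.

#### 4.2.3 Split

We use the following form of the theorem of Borchers and Du, obtained by applying it to a tree whose leaves are the terminals.

**Theorem 11** ([1]). *Every tree $T$ with nonnegative edge costs has a family of subtrees, each spanned by at most $2^q$ leaves of $T$, whose total cost is at most $(1+1/q)c(T)$ and whose leaf sets form a connected hypergraph on all leaves of $T$.*

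Apply this to every piece. If a piece covers an interval cleanly, its leaves are partitioned into nonempty sets of inside and outside leaves. By connectivity of the hypergraph, some subtree has a leaf of each kind. So every interval remains covered. Replace each subtree by the catalog piece with the same leaves, and remove duplicates. The resulting family is $\mathcal S$. Together with Lemma 9, this proves Theorem 2. ∎

## 5 Correctness of the local search

### 5.1 Assigning arcs to visits

Given a linear order $\prec$ on the visits, the *first* visit of a set is its least element under $\prec$.

**Lemma 12.** *Given a set $\mathcal A$ of arcs that covers every interval, we can find in polynomial time an order $\prec$ beginning with $0$ and a partition $\mathcal A_1,\dots,\mathcal A_n$ of $\mathcal A$ such that $\mathcal A_t$ covers every interval whose first visit is $t$.*

*Proof.* A set of arcs *forces* a position $x$ from a visit $t$ if $x$ is inside every interval that contains $t$ and is not covered by the set. It suffices that each $\mathcal A_t$ force an earlier visit from $t$.

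Let $x$ be a position inside an interval $B$. A *plan* for $(B,x)$ is an order of $B$ together with disjoint sets of arcs, one for each visit of $B$, such that:

- all these arcs start inside $B$, and none starts at $x$;
- the set of the first visit forces $x$ from that visit;
- the set of every other visit forces an earlier visit from it.

We maintain a partition of $[1,n]$ into intervals, called blocks, with a plan for every position inside every block. Initially the blocks are singletons and the sets are empty.

For each block $B$, choose an arc $(x,y)$ covering it. Say that $B$ points left or right according to the side on which $y$ lies. Take the plan for $(B,x)$, which does not use $(x,y)$, and add this arc to the set of the first visit $t$. Call the result the *exit plan* of $B$. An interval that contains $t$ and is not covered by the enlarged set has $x$ inside and does not have $y$ outside. So this set forces the gap bordering $B$ on the side of $y$, and hence both visits of that gap.

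Suppose adjacent blocks $B,B'$ point at each other. Merge them, with the following plans.

- For $x$ inside $B$, use the plan for $(B,x)$ followed by the exit plan of $B'$.
- For $x$ inside $B'$, proceed symmetrically.
- For the gap between the blocks, use the exit plan of $B$ followed by that of $B'$.

In each case the first visit of the later block forces a visit of the earlier block, so these are plans.

The last block must point left. Hence, when no more merges are possible, all blocks point left. Put $0$ first, followed by the exit plans from left to right. Every other visit now forces an earlier one. Distribute unused arcs arbitrarily. ∎

A family of pieces *releases* a visit $t\ge1$ if it covers every interval whose first visit is $t$. We prove the next theorem in Section 6.

**Theorem 13.** *Fix $q$. Given an order $\prec$ beginning with $0$ and weights $w_1,\dots,w_n\ge0$ with sum $W$, we can find in polynomial time a family $\mathcal K$ of catalog pieces and a set $U$ of visits released by $\mathcal K$ such that*
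$$w(U)-\tfrac32c(\mathcal K)\ \ge\ \frac1n\Big(\big(1-\tfrac1q\big)W-\tfrac32c(\mathcal S)\Big).$$

### 5.2 Proof of Theorem 1

The algorithm maintains a list of pieces and a set $\mathcal A$ of their arcs that covers every interval. For an edge $e$ of a listed piece, let $m(e)$ be the number of that piece's arcs in $\mathcal A$ whose path uses $e$. We maintain $m(e)\le2$. Define
$$W=\sum_{m(e)\ge1}c(e),\qquad \Phi=\sum_{m(e)=1}c(e)+\frac32\sum_{m(e)=2}c(e).$$
By (★), the links with $m(e)\ge1$ form a feasible solution. Hence $\mathrm{OPT}\le W\le\Phi\le\frac32W$.

**Initialization.** For each interval, list a cheapest two-leaf piece covering it, and put the covering arc in $\mathcal A$. Each such piece costs at most $c(\mathcal S)\le2\,\mathrm{OPT}$. So initially $\Phi\le2n^2\,\mathrm{OPT}$.

**Iteration.** Give each arc the weight $\sum_e c(e)/m(e)$, summed over its path. These weights add up to $W$. Removing a set of arcs lowers $\Phi$ by at least its weight. Indeed, an edge that loses one of two arcs saves $c(e)/2$, and an edge that loses all its arcs saves at least $c(e)$.

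Apply Lemma 12, let $w_t$ be the weight of $\mathcal A_t$, and apply Theorem 13. Put $\Delta=w(U)-\frac32c(\mathcal K)$. If $\Delta\le W/(qn)$, stop. Otherwise proceed as follows.

1. Remove $\mathcal A_t$ for all $t\in U$. The remaining arcs and $\mathcal K$ together cover every interval.
2. Delete leaves from the pieces of $\mathcal K$ as long as this remains true.
3. Add the resulting pieces to the list. For each, order its leaves cyclically by a depth-first traversal, and add an arc from each leaf to the next.

Each new edge lies on the paths of exactly two arcs. If a new piece covers an interval cleanly, some inside leaf is followed by an outside leaf, so a new arc covers the interval. By Lemma 10, $\mathcal A$ again covers every interval.

**Analysis.** An iteration lowers $\Phi$ by at least $\Delta>W/(qn)\ge2\Phi/(3qn)$. So there are $O(qn\log(2n))$ iterations. If $\mathrm{OPT}=0$, the algorithm stops at once. At termination, Theorem 13 gives
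$$\big(1-\tfrac1q\big)W-\tfrac32c(\mathcal S)\le \tfrac Wq.$$
By the Structure Theorem,
$$W\le\frac32\cdot\frac{q+1}{q-2}\,\mathrm{OPT}\le(1.5+\epsilon)\,\mathrm{OPT}.\qquad∎$$

## 6 Dynamic programming for thin families

It remains to prove Theorem 13. We split $\mathcal S$ into families of bounded width, and then optimize over such families. In this section a *range* is any set $[a,b]$ of consecutive integers in $[0,n]$. A position $x$ is inside it if $a\le x\le b$.

The *span* $I(P)$ of a piece is the range of integers between its least and greatest leaf, inclusive. It is nonempty. If $P$ has a leaf inside a range $J$, then $I(P)$ meets $J$. If moreover $J$ is an interval that $P$ does not cover, then $I(P)\subseteq J$.

Write $P\to P'$ if $P'$ has a leaf inside $I(P)$. A *certificate* for a visit $t$ is a sequence $P_1\to\dots\to P_s$ such that $t$ is a leaf of $P_1$ and $I(P_s)$ contains a visit earlier than $t$. The pieces of a certificate release $t$. Indeed, an interval that contains $t$ and is covered by none of them contains all their spans, by induction.

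A *layout* is a binary tree of ranges. Its root is $[0,n]$, its leaves are the singletons, and each internal node is partitioned by its two children. The *home* of a piece $P$ is the smallest node containing $I(P)$. The piece is *present* at its home, and at every descendant of its home that has a leaf of $P$ inside. These nodes form a subtree. A family is *thin* if, in some layout, at most $\alpha=12q+7$ of its pieces are present at each node.

### 6.1 Decomposition into thin families

**Lemma 14.** *There are at most $n$ disjoint thin subfamilies $\mathcal K_j$ of $\mathcal S$, and disjoint sets $U_j$ of visits of total weight at least $(1-1/q)W$, such that $\mathcal K_j$ contains a certificate for each visit of $U_j$.*

*Proof.* We follow the festoon method of [14].

**Festoons.** Call two pieces adjacent if their spans meet. In each connected component of $\mathcal S$, choose an inclusion-minimal connected subfamily $X$ whose spans have the same union as those of the component. Call $X$ a *festoon*, and denote that union by $I(X)$. Recurse on the rest of the component, making the top-level festoons found there the children of $X$. Finally, for each $t\ge1$, add an empty festoon with range $\{t\}$ as a child of the lowest festoon whose range contains $t$. If the ranges of two festoons meet, one is an ancestor of the other.

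By minimality, no span in a festoon contains another, and no visit lies in three of them. In left-to-right order, consecutive spans $[a,b]$ and $[a',b']$ satisfy $a<a'\le b<b'$. The corresponding pieces are therefore related by $\to$ in both directions. Also, every position inside the range of a nonempty festoon is inside one of its spans.

Say that $Y$ *sees* $X$ if $Y$ is a proper ancestor of $X$ and some piece of $Y$ has a leaf inside $I(X)$. Then $Y$ also sees all festoons strictly between them. If $0\notin I(X)$, some festoon sees $X$, because a piece covering $I(X)$ has a span that meets $I(X)$ and is not contained in it.

**Pointers.** For $t\ge1$, the festoons whose range has first visit $t$ form an upward path $L_t$, starting at the empty festoon for $t$. Walk upward from that festoon by the following rule. If some festoon of $L_t$ sees the current one, move to the highest such festoon. Otherwise, move to the lowest festoon that sees the current one, and stop. Record each move as a *pointer owned by $t$*. Each festoon has at most one outgoing pointer.

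The last festoon of this walk has a first visit $p(t)\prec t$. So the festoons of the walk contain a certificate for $t$.

The map $p$ defines a tree on the visits, rooted at $0$. Classify the visits $t\ge1$ by their depth modulo $q$. Discard a class of least weight, together with the pointers its visits own. The remaining pointers form a forest on the festoons.

For each tree $\mathcal T_j$ of this forest, let $\mathcal K_j$ be the union of its festoons. Let $U_j$ be the set of remaining visits whose walks lie in $\mathcal T_j$. Keep only the trees with $U_j\neq\emptyset$. All assertions except thinness now hold.

**Claim.** *At most $2q$ festoons of $\mathcal T_j$ see any given festoon $X$.*

Let $Y$ be the lowest of them, and let $Y'$ be another. We first show that the pointer path from $Y$ to the root of $\mathcal T_j$ contains $Y'$. Otherwise, one of its pointers jumps from a festoon $Z$ strictly below $Y'$ to one strictly above. Since $Y'$ sees $Z$, this is not the last move of a walk. So it skips $Y'$ within some $L_t$, and $Y'$ has no outgoing pointer. Then $Y'$ is the root of $\mathcal T_j$, which is impossible because the path goes above it.

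Along this path, the first visit changes only from some remaining visit $t$ to $p(t)$. It therefore takes at most $q$ values. For each value, at most two festoons of the path see $X$. If there were three, the highest would see the lowest, and the pointer from the lowest would skip the middle one. This proves the claim.

**Thinness.** The ranges of the festoons are laminar, so some layout has all of them as nodes. Consider a node $D=[a,b]$. A piece present at $D$ with no leaf inside $D$ must have leaf set $\{a-\frac12,b+\frac12\}$. There is at most one such piece.

Every other piece of $\mathcal K_j$ present at $D$ has a leaf inside $D$. The range of its festoon contains its home, and hence contains $D$. These festoons therefore form a chain, and all but the lowest see the lowest. By the claim, there are at most $2q+1$ of them.

The span of a present piece meets $D$ and is not contained in a child of $D$. So it contains $a$, $b$, or the right end of the left child. Each festoon thus contributes at most six pieces. The total is at most $6(2q+1)+1=\alpha$. ∎

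### 6.2 The dynamic program

**Lemma 15.** *If $P\to P'$ and $I(P')\not\subseteq I(P)$, then in every layout $P$ and $P'$ are present at a common node.*

*Proof.* The spans meet, so the homes $D$ and $D'$ are nested. If $D\subseteq D'$, then $P'$ is present at $D$. Otherwise $D'\subset D$, and $D'$ contains both a visit in $I(P)$ and a visit not in $I(P)$. It then contains an end of $I(P)$ and the next visit beyond that end. So an extreme leaf of $P$ is inside $D'$, and $P$ is present at $D'$. ∎

A *tag* is a triple $(P,u,d)$, where $P$ is a catalog piece, $u$ is a visit, and $d$ is an integer between $0$ and the size of the catalog. Its cost is $c(P)$. A *tagged layout* is a layout in which each node holds at most $\alpha$ tags. A *run* of a tag is a maximal connected set of nodes holding it.

A tag $(P,u,d)$ is *justified* at a node if $u\in I(P)$, or if the node also holds a tag $(P',u,d-1)$ with $P\to P'$. A tagged layout is *valid* if every run contains a node at which its tag is justified. A visit $t$ is *credited* if the node $\{t\}$ holds a tag $(P,u,d)$ such that $t$ is a leaf of $P$ and $u\prec t$. The *value* of a tagged layout is the weight of the credited visits minus $\frac32$ times the cost of the tags, counted once per run.

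**Table.** For a range $D$ and sets of tags $B'\subseteq B$ with $|B|\le\alpha$, let $M(D,B,B')$ be the greatest value of a tagged layout rooted at $D$ such that:

- the root holds exactly $B$;
- every run avoiding the root is justified somewhere;
- among the runs containing the root, exactly those of $B'$ are justified somewhere.

**Base case.** For $D=\{t\}$, the set $B$ determines both $B'$ and the value.

**Recurrence.** For larger $D$, try all splits into ranges $D_1,D_2$ and all entries $(D_i,B_i,B_i')$ with $B_i\setminus B\subseteq B_i'$. The set $B'$ must consist of the tags of $B$ that lie in $B_1'\cup B_2'$ or are justified at the root. Maximize
$$M(D_1,B_1,B_1')+M(D_2,B_2,B_2')+\tfrac32\big(c(B\cap B_1)+c(B\cap B_2)-c(B)\big).$$
The last term ensures that each run through the root is charged once. For fixed $q$, there are polynomially many entries and transitions. The best entry of the form $M([0,n],B,B)$ gives a valid tagged layout of maximum value.

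**Correctness.** Let $\mathcal K$ consist of the pieces in the tags of this layout, and let $U$ be its credited visits. By induction on $d$, for each of its tags $(P,u,d)$ there is a sequence $P\to\dots\to P'$ in $\mathcal K$ with $u\in I(P')$. So every visit of $U$ has a certificate and is released. Moreover, $w(U)-\frac32c(\mathcal K)$ is at least the maximum value.

To bound that value from below, take a family $\mathcal K_j$ from Lemma 14 and a layout showing that it is thin. For $P\in\mathcal K_j$, let $u(P)$ be the first visit in the union of the spans reachable from $P$ within $\mathcal K_j$, including its own. Let $d(P)$ be the least number of steps from $P$ to a piece whose span contains $u(P)$. Place the tag $(P,u(P),d(P))$ wherever $P$ is present. Each piece then has exactly one run.

If $d(P)=0$, the tag is justified. Otherwise, the next piece $P'$ on a shortest sequence has $u(P')=u(P)$ and $d(P')=d(P)-1$. Also $I(P')\not\subseteq I(P)$, since otherwise the sequence could be shortened. By Lemma 15, the tag of $P$ is justified at some node. So this tagged layout is valid, and it credits every visit of $U_j$.

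The maximum value is therefore at least $w(U_j)-\frac32c(\mathcal K_j)$ for every $j$. It is also nonnegative, since a layout without tags is valid. There are at most $n$ indices $j$, and these quantities sum to at least $(1-1/q)W-\frac32c(\mathcal S)$. This proves Theorem 13 and completes the proof of Theorem 1. ∎
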